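\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Leaf}{\mathrm{Leaf}}
\newcommand{\Merge}{\mathrm{Merge}}
\newcommand{\corr}{\mathrm{corr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Error Correction for One-Pass Receivers:\\
Chains Need Quadratic Length, Trees Do Not}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how long an error correcting code must be if a receiver with $S$ bits of memory reads the corrupted codeword once and has to run, on the $n$-bit message, a streaming algorithm unknown to the sender. Gupta, Guruswami and Singhal achieved near-linear length for linear functions and near-quadratic length in general. They conjectured that length $\Omega(n^2/S)$ is necessary even for algorithms that output one bit.

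\smallskip

We prove this conjecture for black-box receivers. These may be tailored to the algorithm by polynomial advice and may call its transition function polynomially many times. The bound holds for every code, every constant error rate and every constant advantage over guessing.

\smallskip

We also show that the quadratic cost disappears whenever the computation can be arranged as a balanced tree of merges. For every $\delta>0$, one explicit binary code of length $n^{1+\delta}$ serves all such algorithms, with a polylogarithmic factor in memory and any error rate below $1/4$. This covers regular languages, non-commutative products, sketches of frequency vectors, and all symmetric functions with a small-space deterministic streaming algorithm. The previous general-purpose codes for these classes had near-quadratic length.
\end{abstract}

\section{Introduction}

``Coding for message streams'' concerns a receiver who is too small to store the codeword he is sent. Alice encodes a message $x\in\bits^n$, and an adversary corrupts a constant fraction of the result. Bob reads it once and wants the output of a streaming algorithm on $x$. Alice does not know which algorithm this is, so she cannot just send the answer. The problem is due to Gupta and Zhang~\cite{GZ}, who showed that length $n^{4+\delta}$ suffices if Bob's memory may grow by a polylogarithmic factor, and that $n^{2+\delta}$ suffices for linear functions of the bits of $x$.

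Gupta, Guruswami and Singhal~\cite{GGS} improved these lengths to $n^{2+\delta}$ and $n^{1+\delta}$. Their general scheme lets Bob write out all of $x$ from left to right, and they proved that this stronger task requires length $\Omega(n^2/S)$ when Bob has memory $S$. That bound does not apply to a receiver who wants only one bit about $x$. They conjectured that it holds for him as well~\cite[Section~1.3]{GGS}. Between linear functions and arbitrary algorithms, it also remained unknown which computations would have to pay the quadratic price.

In this work we prove the conjecture for receivers that use the streaming algorithm as a black box, as the receivers of~\cite{GZ,GGS} do. This determines the optimal length in that setting up to the lower-order factors in the construction of~\cite{GGS}. We do not prove the conjecture for receivers that can exploit a short program for the algorithm; that version remains open.

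Our hard algorithm is a chain in which no step can begin before the previous one has ended. We show that nonlinearity and non-commutativity alone are almost free. If summaries of adjacent intervals of $x$ can be merged, by any rule whatsoever, then length $n^{1+\delta}$ is enough. The scheme tolerates any error rate below $1/4$, which is the limit for binary codes even without a memory bound.

\paragraph{Organization}
Section~\ref{sec:settings} defines the models. Section~\ref{sec:overview} states the results and describes the ideas and their origins. Section~\ref{sec:lower} proves the lower bound. The code is then built in three steps. Section~\ref{sec:product} handles one special linear function, Section~\ref{sec:tracks} gives the full scheme over a channel with many parallel tracks, and Section~\ref{sec:binary} implements that channel with bits. The appendix verifies the applications.

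\section{Settings for Decoding a Stream}\label{sec:settings}

This section fixes the channel and the two kinds of algorithms that we compare. Logarithms are to base two.

A \emph{code} is a map $\enc:\bits^n\to\bits^m$. At \emph{error rate} $\rho$, the adversary replaces $\enc(x)$ by a word $z$ at Hamming distance at most $\rho m$ from it. The adversary knows $x$ and Bob's algorithm, but not Bob's coins. Bob reads $z$ once, from left to right. The parties share no randomness.

A \emph{streaming algorithm} is given by a transition function, which maps a position, a state and an input bit to the next state. A \emph{black-box receiver} has oracle access to this function. He also has a random tape and an advice string, and the advice may depend arbitrarily on the algorithm. He has \emph{memory} $S$ if he carries at most $S$ bits from one position of $z$ to the next. The position, the advice, the random tape and all computation are free. He has \emph{size} $T$ if the advice has $T$ bits and no run makes more than $T$ oracle calls.

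A \emph{tree algorithm with space $s$}, for $n$ a power of two, assigns an $s$-bit \emph{summary} to each dyadic interval of positions. The summary of $\{i\}$ is $\Leaf(i,x_i)$. The summary of a longer interval $I$ is $\Merge(I,a,b)$, where $a$ and $b$ are the summaries of its two halves. The output is the summary of the whole message. Here $\Leaf$ and $\Merge$ are any deterministic routines that run in space $s$. In particular, $\Merge$ need not be associative or commutative. On a noiseless stream a tree algorithm runs in space $O(s\log n)$.

\paragraph{Discussion of the black-box model.}
The receivers in~\cite{GGS} run in polynomial time and may depend on the function being computed. The advice accounts for this dependence, since it can hold a program written for the particular algorithm. Most algorithms with $\omega(\log n)$ bits of state have no description of polynomial length, so a polynomial-time receiver needs some oracle in order to run them at all. We give him the transition function. The model does not cover a receiver who can read the whole description of the algorithm, or who is given a preprocessed table of comparable size.

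\section{Overview}\label{sec:overview}

We now state the two theorems and explain why they hold.

\subsection{Chains}

Cut $x$ into $N=\lfloor n/\sigma\rfloor$ \emph{words} $w_1,\dots,w_N$ of $\sigma$ bits each, ignoring any leftover bits. For a function $H:[N]\times\bits^\sigma\times\bits^\sigma\to\bits^\sigma$, put
\[
v_0=0^\sigma,\qquad v_i=H(i,v_{i-1},w_i),\qquad f_H(x)=\text{the first bit of }v_N .
\]
For $\sigma\ge\log n$, the obvious streaming algorithm for $f_H$ has $O(\sigma)$ bits of state. One call to its transition function can be answered with one call to $H$, so we let the receiver query $H$ directly.

\begin{theorem}\label{thm:lower}
Fix $\rho\in(0,1)$. Let $n$ be sufficiently large, let $\sigma$ be a multiple of $4$, and let $4\log n\le\sigma\le S\le n/72$. Take any code of length
\[
m\le \frac{\rho n^2}{5000\,S}
\]
and any black-box receiver with memory $S$ and size $2^{\sigma/4}$. Then there are $H$, $x$ and a word $z$ within distance $\rho m$ of $\enc(x)$ on which the receiver outputs $f_H(x)$ with probability at most $1/2+O(1/n)$.
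\end{theorem}

Thus algorithms with $O(\log n)$ bits of state defeat receivers of any fixed polynomial size, and any $\sigma=\omega(\log n)$ defeats all polynomial sizes. For comparison, \cite{GGS} achieves length $n^{2+O(1/t)}$ for $S=(\log n)^t$, and $n^{2+o(1)}/S$ for $S=(\log n)^{\omega(1)}$.

\paragraph{Why Chains Are Expensive}
For random $H$, Bob learns nothing about $f_H(x)$ unless his queries mention $w_1,\dots,w_N$ in this order. He may, however, mix these queries with a great many wrong ones, and he may succeed only rarely. The lower bound of~\cite{GGS} allows neither. We follow its plan of cutting the codeword into chunks that are too short to reveal much of $x$. We then count the values that Bob has even a tiny chance of guessing during a chunk, starting from \emph{any} memory state. The chance is taken over $H$ as well as his coins. As a result the corruptions do not depend on $H$, and so cannot leak the answer.

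\subsection{Trees}

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that the following holds for every $\eps\in(0,1/4)$ and every sufficiently large power of two $n$. Let $r$ be a power of two with $(\log n)^C\le r\le\sqrt n$. There is a code, computable in polynomial time, of length
\[
m\le r^2\,n^{1+O(\log\log n/\log r)}
\]
from which Bob can compute the output of any tree algorithm with space $s$, at error rate $1/4-\eps$, using space $s\cdot r^{O(1)}$. He fails with probability $2^{-\Omega(\log^2 n)}$. He runs in time polynomial in $n$ and $s$, counting calls to $\Leaf$ and $\Merge$ as single steps.
\end{theorem}

The constants in the exponents are absolute. Taking $r=(\log n)^{O(1/\delta)}$ gives length $n^{1+\delta}$ with a polylogarithmic factor in space. Taking $\log r\approx\sqrt{\log n\log\log n}$ makes both overheads $n^{o(1)}$. No constant error rate above $1/4$ is possible: every bit $x_i$ is the output of a tree algorithm, so the Plotkin bound applies.

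\begin{corollary}\label{cor:apps}
Fix $\eps,\delta>0$ and regard $x$ as a sequence of items whose common length is a power of two and polylogarithmic in $n$. With one code of length $n^{1+\delta}$, at error rate $1/4-\eps$ and in polylogarithmic space, Bob can compute:
\begin{enumerate}
\item any ordered product $g_1(\mathrm{item}_1)\,g_2(\mathrm{item}_2)\cdots$ in a monoid whose elements, product and maps $g_i$ take polylogarithmic space;
\item membership in any regular language;
\item any symmetric function of the items that has a deterministic streaming algorithm with polylogarithmic space.
\end{enumerate}
\end{corollary}

Table~\ref{tab} shows the resulting picture.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
Bob's computation & previously & now \\ \hline
linear function of the bits & $n^{1+\delta}$ suffices \cite{GGS} & \\
tree algorithm & $n^{2+\delta}$ suffices \cite{GGS} & $n^{1+\delta}$ suffices \\
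arbitrary, as a black box & $n^{2+\delta}$ suffices \cite{GGS} & $n^2/\mathrm{polylog}\,n$ is necessary
\end{tabular}
\caption{Code length for a receiver with polylogarithmic memory.}\label{tab}
\end{table}

\paragraph{Why Merging Helps}
Suppose Bob needs the summaries of $M$ blocks of $x$. Cut each block into $r$ children. Alice deals the children into $r$ parts, encodes each part recursively, and sends the parts one after another. Bob needs $M$ children from each part, which is a problem of the same kind on a message $r$ times shorter. The adversary destroys many parts, so Alice repeats the transmission. She also offers several ways of dealing, and Bob listens to one that spreads his missing children evenly. As long as many children are missing, polylogarithmically many ways are enough.

This cannot recover the last few children, because the adversary can follow them into whichever parts they are dealt. For them Alice offers a recursive encoding of the \emph{undivided} message. The message has not become shorter, but the blocks that Bob needs have, so the recursion still ends. Its depth is about $\log n/\log r$, and each level multiplies the length by a polylogarithmic factor that does not grow with $r$. The children arrive in an order dictated by the noise. A tree algorithm can accept this and a chain cannot.

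\paragraph{Knowing What Is Missing}
Bob must also notice when a part has been replaced by a valid encoding of something else. He holds a random fingerprint of each block that he is working on. He reads candidate fingerprints for its children and checks them against the parent, by one step of the sum-check protocol~\cite{LFKN}. The fingerprint of a single bit is the bit, so with high probability only true data reaches $\Leaf$. At the root there is no parent. There Bob pursues every candidate and decides at the end by a vote weighted by confidence, a technique used for interactive coding in~\cite{GHS}.

Several other ingredients are also known. Decoding with confidences is due to Forney~\cite{Forney} and was brought to streams in~\cite{GZ}. Tensor codes, and the use of a trusted random sample to detect corruption, appear in~\cite{GGS}. What we add is the recursion that alternates dealing with repair, together with Bob's ability to choose between them while listening.

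\section{Impossibility of Subquadratic Length for Chains}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}, and we keep its hypotheses on $n,\sigma,S,m$ throughout. Put $T=2^{\sigma/4}$, so that $T\ge n$. We first treat a task that involves no oracle.

\subsection{Guessing the Message in Order}

A \emph{guesser} is a one-pass receiver with memory $S$ and a free source of randomness $\omega$, independent of $x$. During a run it emits at most $T$ \emph{guesses} $(i,w)\in[N]\times\bits^\sigma$. It \emph{recites} $x$ if $(1,w_1),\dots,(N,w_N)$ is a subsequence of its guesses.

\begin{lemma}\label{lem:recite}
For every code of length $m$ and every guesser there is a map $x\mapsto z(x)$, with $z(x)$ always within distance $\rho m$ of $\enc(x)$, such that for uniform $x$,
\[
\Pr[\text{the guesser recites $x$ on input $z(x)$}]\le n2^{-\rho n/32}+2n2^{-S}.
\]
\end{lemma}

\begin{proof}
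Group the words into \emph{segments} of $\ell=\lceil 8S/\sigma\rceil$ consecutive words. A segment has $L=\ell\sigma$ bits, and $8S\le L\le 9S$. The number of complete segments is $A=\lfloor n/L\rfloor$. It satisfies $A\ge8$ and $A\ge n/(2L)\ge n/(18S)$.

Cut the positions of the codeword into $k$ \emph{chunks} of length $b=\lfloor\rho n/32\rfloor$, the last possibly shorter. Since $b\ge\rho n/64$,
\[
k\le \frac mb+1\le\frac{64n}{5000S}+1\le\frac A4+1\le\frac A2 .
\]
Guesses made before the first bit or after the last are assigned to the first or last chunk.

\emph{Likely values.}
Fix a chunk, a possible content $c$ of that chunk, and a segment. Start the guesser at the beginning of the chunk in some memory state, feed it $c$, and keep its first $T$ guesses. A value $y\in\bits^L$ of the segment is \emph{covered} if, for some starting state, these guesses include all $\ell$ words of $y$ with their correct indices. For each $\omega$, at most $2^ST^\ell=2^{S+L/4}$ values are covered. Call $y$ \emph{likely} if it is covered with probability at least $2^{-S}$ over $\omega$. Then the number of likely values is at most
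\[
2^{2S+L/4}\le 2^{L/2}.
\]
We say that $c$ \emph{exposes} the segment if the value of $x$ on it is likely. For fixed $c$ and uniform $x$, the segments are exposed independently, each with probability at most $2^{-L/2}$.

\emph{Typical messages.}
Call $x$ \emph{typical} if, in every chunk, the content given by $\enc(x)$ exposes fewer than $\rho A/2$ segments and the all-zero content exposes none. Put $u=\lceil\rho A/2\rceil$. For one chunk, a union bound over all contents and all sets of $u$ segments shows that the first condition fails with probability at most
\[
2^bA^u2^{-uL/2}\le2^{\,b-uL/4}\le2^{-\rho n/32}.
\]
Here we used $A\le 2^{L/4}$ and $uL\ge\rho n/4$. The second condition fails somewhere with probability at most $kA2^{-L/2}\le n2^{-S}$. So $x$ is atypical with probability at most $n2^{-\rho n/32}+n2^{-S}$. For atypical $x$ let $z(x)=\enc(x)$.

\emph{The corruptions.}
Let $x$ be typical. Given an offset $a\in\{0,\dots,A-k\}$, overwrite chunk $j$ with zeros if its content exposes segment $a+j$. There are more than $A/2$ offsets, so a random offset overwrites any given chunk with probability less than $\rho$. Hence some offset overwrites at most $\rho m$ positions. Fix such an offset and let $z(x)$ be the result. For every $j$, chunk $j$ of $z(x)$ does not expose segment $a+j$.

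Suppose the guesser recites $x$, and fix a subsequence that witnesses this. Let $e_j$ be the chunk in which the subsequence reaches the last word of segment $a+j$. As $e_k\le k$, there is a least $j$ with $e_j\le j$. Either $j=1$ or $e_{j-1}\ge j$. In both cases all words of segment $a+j$ are guessed during chunk $j$. So a value that is not likely has been covered. For each $j$ this has probability less than $2^{-S}$, which gives at most $n2^{-S}$ in total.
\end{proof}

\begin{remark}
A receiver that writes out $x$ becomes a guesser, with $\sigma=4\lceil\log n\rceil$ and $O(\log n)$ extra memory, by collecting its output into words. We may also pad its memory to at least $(c+2)\log n$ bits. So for $\log n\le S=o(n)$, the lemma shows that the $\Omega(n^2/S)$ bound for writing out $x$ persists at success probability $n^{-c}$, for every constant $c$. This was also conjectured in~\cite[Section~1.3]{GGS}, and it needs no black-box assumption.
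\end{remark}

\subsection{From Guessing to Computing One Bit}

We remove the advice by Unruh's presampling method~\cite{Unruh}, in the following form. A distribution on functions is \emph{$P$-fixed} if it is fixed on at most $P$ inputs and takes independent uniform values elsewhere.

\begin{fact}[Coretti, Dodis, Guo and Steinberger~\cite{CDGS}]\label{fact:presample}
Let $H$ be a uniformly random function between two finite sets, and let $\alpha(H)$ be an advice string of $a$ bits. For every $\gamma>0$ and integer $P$ there are distributions $Y_\alpha$, each a mixture of $P$-fixed distributions, with the following property. For any algorithm that is given $\alpha(H)$ and makes $q<P$ queries, replacing the oracle $H$ by a sample from $Y_{\alpha(H)}$ changes the acceptance probability by at most $(a+\log(1/\gamma))q/P+\gamma$.
\end{fact}

The last step below is the standard argument that a hash chain must be evaluated in order (see, e.g.,~\cite{MMV}).

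\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $H$ and $x$ uniformly. View the receiver as a guesser whose randomness consists of $H$ and his coins, and who guesses $(i,w)$ whenever he queries a point $(i,v,w)$. The advice is a function of this randomness. Lemma~\ref{lem:recite} gives a map $z(\cdot)$, which does not depend on $H$, under which he recites $x$ with probability $O(1/n)$.

Let $\mathcal E$ be the event that on $z(x)$ he outputs $f_H(x)$ without reciting $x$. It suffices to prove $\Pr[\mathcal E]\le1/2+O(1/n)$, since the theorem then follows by averaging over $H$ and $x$.

An algorithm that holds the advice can sample $x$ and test $\mathcal E$ with $T+N\le2T$ queries. Apply Fact~\ref{fact:presample} with $P=T^3$ and $\gamma=2^{-T}$. At an additive cost of $O(1/T)$, we may assume that the advice is a fixed string and that $H$ is drawn from a $P$-fixed distribution, independently of $x$. Except with probability $P2^{-\sigma}=1/T$ over $x$, no fixed input has the form $(i,\cdot,w_i)$. Fix such an $x$.

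We may now sample $H$ as follows. Draw $G$ from the $P$-fixed distribution, and draw $v_1,\dots,v_N$ independently and uniformly. Put $q_i=(i,v_{i-1},w_i)$. Let $H(q_i)=v_i$, and let $H$ agree with $G$ elsewhere.

Compare the real run with an ideal run, in which the oracle keeps a counter $p$ that starts at $0$. On the query $q_{p+1}$ it returns $v_{p+1}$ and increments $p$. On $q_i$ with $i\le p$ it returns $v_i$. It answers all other queries according to $G$. At every moment of the ideal run, $v_{p+1},\dots,v_N$ are uniform given everything the receiver has seen.

The two runs agree until he queries some $q_i$ with $i\ge p+2$. Such a query contains the unseen value $v_{i-1}$, so the runs diverge with probability at most $T2^{-\sigma}$. If they do not diverge and he does not recite $x$, then the ideal run ends with $p<N$. Given that it ends in this way, $v_N$ is uniform and independent of his output. Therefore
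\[
\Pr[\mathcal E]\le\tfrac12+T2^{-\sigma}+O(1/T)=\tfrac12+O(1/n).\qedhere
\]
\end{proof}

\section{Reading One Product Functional}\label{sec:product}

We turn to Theorem~\ref{thm:upper}. This section gives a deterministic receiver for linear functions of a special form. We will use it both for fingerprints and for selecting a track.

\paragraph{Parameters}
For the rest of the paper, let
\[
d=\Big\lceil\frac{\log n}{\log r}\Big\rceil,\qquad
\eta=\frac{\eps}{2d+1},\qquad
R=\Big\lceil\frac{8\log n}{\eta^2}\Big\rceil .
\]
For large $n$ we have $R\le(\log n)^4$, and
\begin{equation}\label{eq:params}
\frac{4d}{R}<\eta,\qquad \eta R\ge\frac{4\ln r}{\eta}+3 .
\end{equation}
Pad $x$ with zeros to length $r^d$. Extend the tree algorithm by passing the old root summary up to the new root. Let $\F$ be a field of characteristic two with $\log|\F|=\Theta(\log^2n)$; a degree of the form $2\cdot3^j$ has an explicit irreducible polynomial. Fix distinct elements $\alpha_1,\dots,\alpha_{Rr}\in\F$.

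A \emph{soft symbol} is a value together with a \emph{confidence} $\gamma\in[0,1]$. Its \emph{score} is $\gamma$ if the value is correct and $-\gamma$ otherwise. In particular, a positive score means that the value is correct.

\paragraph{The Code}
For $y\in\F^{r^e}$ and $g\ge e$ we define a tensor Reed--Solomon codeword $F_g(y)$ of length $|y|R^g$. Let $F_0(y)=y$. For $g\ge1$, put $k=r$ if $e\ge1$ and $k=1$ if $e=0$. Cut $y$ into $k$ equal consecutive pieces $y_0,\dots,y_{k-1}$. Then $F_g(y)$ is the concatenation of
\[
F_{g-1}\Big(\sum_{a<k}\alpha_j^{\,a}\,y_a\Big),\qquad j=1,\dots,Rk .
\]
The only \emph{product functional} on $\F$ is the identity. For $e\ge1$, a product functional on $\F^{r^e}$ is a map $\lambda(y)=\sum_{a<r}\mu_a\lambda'(y_a)$, where $\mu_a\in\F$ and $\lambda'$ is a product functional on $\F^{r^{e-1}}$. Each coordinate of $y$ is an example.

\begin{lemma}\label{lem:product}
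Let $\lambda$ be a product functional. There is a deterministic one-pass algorithm that reads soft symbols for $F_g(y)$ and outputs a soft symbol for $\lambda(y)$. If the input has mean score $\theta$, the output has score at least $\theta-2g/R$. The algorithm stores $(g+1)(Rr)^{O(1)}$ field elements and confidences.
\end{lemma}

\begin{proof}
We use induction on $g$, the case $g=0$ being trivial. If $e=0$, take $\lambda'$ to be the identity and $\mu_0=1$. Let $P(Z)=\sum_{a<k}\lambda'(y_a)Z^a$. Run the algorithm for $\lambda'$ on the $Rk$ subwords in turn. By linearity, this gives soft symbols for $P(\alpha_1),\dots,P(\alpha_{Rk})$.

For a polynomial $P'$ of degree less than $k$, let $\corr(P')$ be the mean score that these symbols would have if $P'$ were the true polynomial. By induction, $\corr(P)\ge\theta-2(g-1)/R$. Two distinct polynomials agree on fewer than $k$ points, and at any other point their scores sum to at most zero. Hence
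\begin{equation}\label{eq:two}
\corr(P')+\corr(P'')\le 2/R\qquad\text{whenever }P'\ne P''.
\end{equation}
So at most one polynomial $\hat P$ has $\corr(\hat P)>2/R$. If there is one, generalized minimum distance decoding~\cite{Forney} finds it: that algorithm finds, in polynomial time, any Reed--Solomon codeword whose total score exceeds $k-1$.

If $\hat P=\sum_a\hat p_aZ^a$ exists, output $\sum_a\mu_a\hat p_a$ with confidence $\corr(\hat P)-2/R$. Otherwise output $0$ with confidence $0$. If $\hat P=P$, the score is $\corr(P)-2/R$. If $\hat P\neq P$, the score is at least $2/R-\corr(\hat P)$, which is at least $\corr(P)$ by~\eqref{eq:two}. If there is no $\hat P$, the score is $0\ge\corr(P)-2/R$. In every case it is at least $\theta-2g/R$.
\end{proof}

\section{A Coding Scheme With Many Tracks}\label{sec:tracks}

In this section Alice sends a matrix over $\F$, one column at a time. The noise fixes in advance a soft symbol for every entry. It also fixes a \emph{quality} $c_j\le1$ for each column $j$, such that every soft symbol in that column has score at least $c_j$. Before a column arrives, Bob names the few entries that he wants to see. The quality of a range of columns is the mean of their qualities. We will use the following observation three times.

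\begin{fact}\label{fact:avg}
If numbers that are at most $1$ have mean at least $\theta$, where $\theta\ge\eta$, then at least an $\eta$ fraction of them are at least $\theta-\eta$.
\end{fact}

Indeed, if this fraction is $p$, then the mean is at most $p+\theta-\eta$.

\subsection{Blocks, Fingerprints and Deals}

A \emph{block of height $h$} is an aligned substring of length $r^h$. For $h\ge1$, a block $u$ consists of $r$ \emph{children} $u_0,\dots,u_{r-1}$ of height $h-1$. Blocks of $x$ occupy dyadic intervals, so they have summaries. The summary of a block follows from those of its children by $r-1$ merges.

Bob draws $\xi_1,\dots,\xi_d\in\F$ uniformly, and uses no other randomness. The \emph{fingerprint} of a bit $u$ is $\phi(u)=u$. The fingerprint of a block of height $h\ge1$ is
\[
\phi(u)=\sum_{a<r}\xi_h^{\,a}\,\phi(u_a).
\]
The fingerprint of a given height-$h$ block of a string $y$ is a product functional of $y$. It involves only $\xi_1,\dots,\xi_h$.

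The ways of dealing come from a strong extractor.

\begin{fact}[Guruswami, Umans and Vadhan~\cite{GUV}]\label{fact:guv}
There is a constant $C_0$ with the following property. Let $\zeta\in(0,1/2)$ and $\nu\ge2\kappa\ge C_0\log(\nu/\zeta)$. Then there is a polynomial-time map $\Ext:\bits^\nu\times[K]\to\bits^\kappa$ with $K\le(\nu/\zeta)^{C_0}$ such that, whenever $X$ is uniform on at least $2^{2\kappa}$ strings, the statistical distance of $\Ext(X,k)$ from uniform is at most $\zeta$ on average over $k\in[K]$.
\end{fact}

Take $\nu=d\log r$, $\kappa=\log r$ and $\zeta=\eta/8$. Then $K\le(\log n)^{O(1)}$. We choose the constant $C$ in Theorem~\ref{thm:upper} so that the fact applies and $r\ge\max\{R,\,K+2,\,8/\eta\}$.

Let $y$ have length $r^e$, and let $1\le h\le e\le d$. For $k\in[K]$, \emph{deal $k$} distributes the height-$(h-1)$ blocks of $y$ among $r$ \emph{parts}. It sends child $a$ of the $i$-th block of height $h$ to part
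\[
a\oplus\Ext(i,k),
\]
where numbers are identified with binary strings. Each part gets exactly one child of each parent. Let $y^{k,p}$ be the concatenation of the blocks in part $p$, in their original order. It has length $r^{e-1}$. Put $M=r^4$.

\begin{lemma}\label{lem:spread}
Let $W$ be a set of more than $M$ blocks of $y$ of height $h-1$. Then some deal \emph{spreads} $W$, meaning that all but at most $\eta r/2$ parts receive at least $|W|/(2r)$ blocks of $W$.
\end{lemma}

\begin{proof}
Group the blocks of $W$ by their child number $a$. Groups with fewer than $r^2$ blocks make up less than a $1/r$ fraction of $W$. A uniform block from any other group has a parent index that is uniform on at least $r^2$ values. By Fact~\ref{fact:guv} and convexity, there is a deal under which the part of a uniform block of $W$ is within distance $\eta/8+1/r\le\eta/4$ of uniform. Each part with fewer than $|W|/(2r)$ blocks contributes more than $1/(2r)$ to this distance. So there are at most $\eta r/2$ such parts.
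\end{proof}

\subsection{The Recursive Scheme}

For $|y|=r^e$ and $0\le h\le e\le d$ we define a matrix $E_h(y)$ with $|y|R^{d+h}$ columns. The matrix $E_0(y)$ has no rows. For $h\ge1$, the matrix $E_h(y)$ consists of $R$ identical \emph{rounds}, side by side. A round is a stack of $K+2$ \emph{tracks}, each with $|y|R^{d+h-1}$ columns:
\begin{itemize}
\item the \emph{fingerprint track}, which is the single row $F_{d+h-1}(y)$;
\item the \emph{repair track} $E_{h-1}(y)$;
\item for each $k\in[K]$, \emph{deal track $k$}, which is $E_{h-1}(y^{k,0}),\dots,E_{h-1}(y^{k,r-1})$ side by side.
\end{itemize}
By induction, the number of rows depends only on $h$ and is at most $(K+2)^h$.

Whenever $E_h(y)$ occurs inside $E_d(x)$, the string $y$ is a concatenation of height-$h$ blocks of $x$. Bob records each block that he handles by its position in $y$ and its position in $x$. His procedure is Algorithm~\ref{alg}. It follows one track at a time, so it reads at most one entry of each column.

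\begin{algorithm}[t]
\caption{$\Eval_h(Q)$, run while a copy of $E_h(y)$ goes by}\label{alg}
\begin{algorithmic}[1]
\small
\Require a set $Q$ of at most $M$ height-$h$ blocks of $y$, each with a claimed fingerprint $c(u)$
\If{$h=0$}
  \State fail if some $c(u)$ is not a bit; otherwise apply $\Leaf$ to each $c(u)$ and \Return the summaries
\EndIf
\State $W\gets$ the children of the blocks in $Q$; \quad \textit{checked} $\gets$ false
\For{each of the $R$ rounds}
  \If{not \textit{checked}}
    \State on the fingerprint track, run Lemma~\ref{lem:product} separately for each $v\in W$, getting a value $c(v)$ for $\phi(v)$
    \If{$\sum_a\xi_h^{\,a}\,c(u_a)=c(u)$ for every $u\in Q$}
      \State \textit{checked} $\gets$ true, and keep the values $c(v)$ as claimed fingerprints
    \EndIf
  \ElsIf{$|W|>M$}
    \State choose a deal that spreads $W$, and listen to its track
    \For{each part, as it goes by}
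      \State call $\Eval_{h-1}$ on the blocks of $W$ in this part (on the first $M$, if there are more)
    \EndFor
  \Else
    \State call $\Eval_{h-1}(W)$ on the repair track
  \EndIf
  \State store all summaries returned in this round, and remove their blocks from $W$
\EndFor
\State fail if $W\ne\emptyset$; otherwise merge and \Return the summaries of the blocks in $Q$
\end{algorithmic}
\end{algorithm}

Alice's complete matrix $B(x)$ consists of $R$ \emph{outer rounds}. Each is the row $F_{2d}(x)$ stacked on $E_d(x)$. In every outer round, Bob applies Lemma~\ref{lem:product} to the top row and obtains a \emph{candidate} for $\phi(x)$, with a confidence. In parallel, for each candidate from an earlier outer round, he runs $\Eval_d(\{x\})$ with that candidate as the claimed fingerprint. At the end he picks the value whose candidates have the largest total confidence. He outputs the result of any run that was started with this value and did not fail. In all, he reads at most $R$ entries of each column.

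\paragraph{Analysis}
We first show that Bob is not misled, and then that he finishes.

Consider a fingerprint track in some copy of $E_h(y)$, and a height-$h$ block $u$ of $y$. Let $c(u_0),\dots,c(u_{r-1})$ be the values that Lemma~\ref{lem:product} would return on this track for the children of $u$. These are defined whether or not Bob listens to the track. A \emph{false pass} occurs if some $c(u_a)$ differs from $\phi(u_a)$ and yet $\sum_a\xi_h^{\,a}c(u_a)=\phi(u)$.

\begin{lemma}\label{lem:sound}
With probability $1-2^{-\Omega(\log^2n)}$ there is no false pass anywhere in $B(x)$. In that case, a call to $\Eval_h$ with true fingerprints gives true fingerprints to all its subcalls, and it either fails or returns true summaries.
\end{lemma}

\begin{proof}
Fix a track and a block $u$ as above, and fix $\xi_1,\dots,\xi_{h-1}$. This determines every $c(u_a)$ and every $\phi(u_a)$. A false pass then requires $\xi_h$ to be a root of the nonzero polynomial $\sum_a(c(u_a)-\phi(u_a))Z^a$. This has probability less than $r/|\F|$. Since $R\le r$ and $K+2\le r$, the matrix $B(x)$ has $n^{O(1)}$ entries. So there are $n^{O(1)}$ pairs of a track and a block, and a union bound proves the first claim.

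Without false passes, a call with true fingerprints sets \textit{checked} only when all the values $c(v)$ are true. At height $0$ a true fingerprint is the true bit. The second claim follows by induction on $h$.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose there is no false pass. If a copy of $E_h(y)$ has quality at least $2h\eta$, then a call to $\Eval_h$ on it with true fingerprints does not fail.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being immediate. Call a round \emph{good} if its quality is at least $(2h-1)\eta$. By Fact~\ref{fact:avg} there are at least $\eta R$ good rounds. Other rounds do no harm, since \textit{checked} is never reset and $W$ never grows.

If \textit{checked} is false in a good round, then each value read has score at least $\eta-4d/R>0$, by Lemma~\ref{lem:product} and~\eqref{eq:params}. All these values are therefore true, and the check passes.

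Next consider a good round in which \textit{checked} is true and $|W|>M$. By Fact~\ref{fact:avg}, at least $\eta r$ parts on the chosen track have quality at least $2(h-1)\eta$. By Lemma~\ref{lem:spread}, at least $\eta r/2$ of these contain at least $|W|/(2r)$ blocks of $W$. Since $|W|\le Mr$, the call on such a part handles at least $|W|/(2r)$ blocks even after truncation to $M$. It succeeds, by Lemma~\ref{lem:sound} and induction. So the round removes at least an $\eta/4$ fraction of $W$. After $\lceil(4/\eta)\ln r\rceil$ such rounds, $|W|\le M$.

In the next good round, the repair track has quality at least $2(h-1)\eta$, so the call on it empties $W$. We have used at most $(4/\eta)\ln r+3$ good rounds, which is at most $\eta R$ by~\eqref{eq:params}.
\end{proof}

\begin{lemma}\label{lem:top}
If $B(x)$ has quality at least $\eps$ and there is no false pass, then Bob outputs the summary of $x$.
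\end{lemma}

\begin{proof}
The $R$ candidates have mean score at least $\eps-4d/R>0$. So $\phi(x)$ receives more confidence than all other values together, and Bob picks it.

By Fact~\ref{fact:avg}, at least $\eta R\ge2$ outer rounds have quality at least $\eps-\eta=2d\eta$. The first of them yields a candidate of positive score, which is $\phi(x)$. In the second, the run started with this candidate does not fail, by Lemma~\ref{lem:complete}. By Lemma~\ref{lem:sound}, every run that starts with $\phi(x)$ and does not fail returns the true summary.
\end{proof}

\section{A Binary Coding Scheme for Error Rate $1/4-\eps$}\label{sec:binary}

It remains to send $B(x)$ as a string of bits. A column may be much larger than Bob's memory. He needs only a few of its entries, however, and each entry is a product functional of the column.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The matrix $B(x)$ has at most $(K+2)^{d+1}\le r^{d+1}$ rows. Pad each column with zeros to the next power of $r$ and encode it by $F_{d+1}$. Then encode each field element by a binary code of length $\beta=O_\eps(\log|\F|)$ and designed distance $D\ge(1/2-\eps)\beta$ that corrects fewer than $D/2$ errors in polynomial time. Concatenated codes have these properties~\cite{Forney,Zyablov}. Alice sends the encoded columns in order.

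\emph{Correctness.}
If a group of $\beta$ received bits is at distance $e<D/2$ from an inner codeword, Bob takes its value with confidence $1-2e/D$. Otherwise he takes $0$ with confidence $0$. If $t$ bits of the group were flipped, the score is at least $1-2t/D$. This is clear when the value is decoded correctly, and when decoding fails we have $t\ge D/2$. When a wrong codeword is found we have $e\ge D-t$, so the score is $2e/D-1\ge1-2t/D$. The mean score over the whole transmission is thus at least
\[
1-\frac{2(1/4-\eps)}{1/2-\eps}\ge2\eps .
\]
To read an entry of a column, Bob runs Lemma~\ref{lem:product} on the encoding of that column. The result depends only on the received word and the entry. Define the quality of the column to be the mean score of its encoding minus $2(d+1)/R$. We are now in the setting of Section~\ref{sec:tracks}, and by~\eqref{eq:params} the overall quality is at least $2\eps-2(d+1)/R\ge\eps$. Lemmas~\ref{lem:sound} and~\ref{lem:top} show that Bob fails with probability $2^{-\Omega(\log^2n)}$.

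\emph{Length.}
There are $r^dR^{2d+1}$ columns, and each is encoded by at most $r(K+2)^{d+1}R^{d+1}\beta$ bits. Each of $K$, $R$ and $\beta$ is at most $(\log n)^{O(1)}$. Also $r^d\le rn$ and $d\le2\log n/\log r$. Hence
\[
m\le r^2n\,(\log n)^{O(d)}=r^2\,n^{1+O(\log\log n/\log r)} .
\]
The definitions give an encoder that runs in polynomial time.

\emph{Space and time.}
At most $R$ runs of $\Eval_d$ are active at once. Each has one active call per height. A call stores at most $Mr=r^5$ blocks, each with two positions, a fingerprint and a summary. It finds a spreading deal by trying all $K$ deals with $r$ counters. Each run also has at most $r^5$ instances of Lemma~\ref{lem:product} working on a fingerprint track, and one working on the current column. Every confidence is a rational number whose denominator divides $D(Rr)^{3d+1}$, so it takes $O(\log n)$ bits. The total space is $s\cdot r^{O(1)}$. Bob performs $r^{O(1)}$ operations on these objects per received bit, so he runs in polynomial time.
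\end{proof}

\appendix

\section{Examples of Tree Algorithms}

In this appendix we derive Corollary~\ref{cor:apps} from Theorem~\ref{thm:upper} with $r=(\log n)^{O(1/\delta)}$.

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
For an interval shorter than an item, let the summary be its contents. It remains to define the summaries of intervals of whole items.

For a monoid product, the summary of an interval is the product over that interval, and $\Merge$ multiplies. This includes products of small matrices or permutations over a finite domain. It also includes sums $\sum_i g(\mathrm{item}_i)$, and hence linear sketches of the frequency vector of the items, once Bob has fixed a short seed for the sketch. Such sums are in general not linear in the bits of $x$.

For a regular language, the summary of an interval is the map that it induces on the states of a finite automaton, and $\Merge$ composes these maps.

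For symmetric functions we use a theorem of Feldman, Muthukrishnan, Sidiropoulos, Stein and Svitkina~\cite[Theorem~1]{FMSSS}. Suppose a total symmetric function has a deterministic streaming algorithm with space $g=\Omega(\log n)$. Then there are a map from items to summaries, a merge operation and a final output map, all running in space $O(g^2)$, that compute the function along every binary tree. We apply them along the dyadic tree. In this last case the merge operation may take superpolynomial time.
\end{proof}

\end{document}
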